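\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\val}{\operatorname{val}}

\title{Exact Shortest Paths among Curved Obstacles in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among $h$ disjoint polygonal obstacles with $n$ vertices, a Euclidean shortest path can be found in optimal $O(n+h\log h)$ time, by the algorithm of Wang [J.~ACM 2023] and the triangulation of Chan [2026]. We allow the obstacles to have curved edges, accessed only through the usual primitives for tangents, intersections with lines, and arc lengths. In this model the published exact algorithms take time quadratic in $h$ in the worst case, even for discs. The $O(n\log n)$ algorithm of Hershberger, Suri, and Y{\i}ld{\i}z [SIAM J.~Comput.\ 2022] needs an additional oracle for bisectors, and is approximate without it. We give a deterministic exact algorithm that never computes a bisector and runs in $O(n+h\log^{5+\epsilon}h)$ time, for any constant $\epsilon>0$. It also handles many targets if they are given in advance. We prove that this proviso is needed: in this model, whatever the preprocessing, a distance query can require $\Omega(h)$ primitive operations.
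\end{abstract}

\section{Introduction}

Let $h$ pairwise disjoint obstacles with $n$ vertices in total be given in the plane, together with two points $s$ and $t$. The Euclidean shortest path problem asks for a shortest path from $s$ to $t$ that avoids the interiors of the obstacles.

For polygonal obstacles the problem is settled. Searching the visibility graph~\cite{GM} takes quadratic time in the worst case. The continuous Dijkstra method, which simulates a wavefront spreading from $s$, led to the $O(n^{3/2+\epsilon})$ bound of Mitchell~\cite{Mit} and the $O(n\log n)$ bound of Hershberger and Suri~\cite{HS}. Wang~\cite{Wang} obtained $O(n+h\log h)$ time and $O(n)$ space, given a triangulation of the free space. Chan~\cite{Chan} recently showed how to triangulate within the same time, which is optimal. These wavefront algorithms also build a shortest path map, which gives the distance from $s$ to any query point in $O(\log n)$ time.

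Curved obstacles are usually modeled as \emph{splinegons}, polygons whose edges are replaced by convex curves~\cite{DS}. Here there has been a large gap. For $n$ discs, or for a disc moving among polygons, the known bounds are $O(n^2\log n)$~\cite{Chew} and $O(n^2)$~\cite{CHW}. For general splinegons, Chen and Wang~\cite{CW} gave an exact algorithm with running time $O(n+h\log^{1+\epsilon}h+K)$, where $K$ counts certain common tangents and can be $\Theta(h^2)$. Hershberger, Suri, and Y{\i}ld{\i}z~\cite{HSY} reached $O(n\log n)$ time by assuming an oracle for a certain kind of bisector intersection. With the standard primitives alone, they compute a $(1+\epsilon)$-approximation in $O(n\log n+n\log\frac1\epsilon)$ time.

The difficulty is that a wavelet leaving a curved obstacle is an involute. The primitives can evaluate a wavelet at a point, but they do not locate the point where three wavelets meet. Thus they cannot tell when a wavelet disappears, which is the basic event of the algorithms in~\cite{HS,HSY,Wang}.

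\subsection{Our result}

We extend the near-linear bound of~\cite{Wang} from polygons to splinegons, in the model of Chen and Wang. We compute an exact shortest path deterministically in
\[O(n+h\log^{5+\epsilon}h)\]
time (Theorem~\ref{thm:main}). This is linear, and hence optimal, when $h\le n/\log^6n$. For $k$ targets, $h$ is replaced by $h+k$. In particular, shortest paths among $n$ possibly overlapping discs, and for a disc robot among polygons, can be found in $O(n\log^5n)$ time.

The result falls short of the polygonal theorem in two ways. First, the term in $h$ has extra logarithmic factors. We do not know whether $O(n+h\log h)$ is attainable in this model, and for polygons Wang's algorithm remains faster. Second, we build no shortest path map. This cannot be helped: Theorem~\ref{thm:lower} shows that the model admits no data structure with $o(h)$ query time.

\paragraph{The case of few arcs.}
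We first handle a domain bounded by $N$ convex arcs, in $O(N\log^5N)$ time. We run Dijkstra's algorithm on a sparse graph of short tangents. Long tangents are supplied by a \emph{propagation procedure}, which solves an offline problem: given a region and the current distance labels, it finds the tangents of the region that extend shortest paths. We schedule calls of total size $O(N\log^2N)$ so that every necessary tangent is found in time, regardless of the spread of the input.

The propagation procedure sweeps beams of rays through a recursive division into vertical slabs. In each slab it tries to guess which obstacles will lie below each surviving beam. A correct guess can be verified from the beam's two neighbors, and the beam then skips the slab. We maintain one guess and change it by at most two obstacles per beam. The number of failures is then linear in the size of the slab plus the number of beams that die there. So we never need to know exactly when a wavelet disappears.

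\paragraph{The general case.}
The corridor structure of~\cite{KMM}, in its version for splinegons~\cite{CW}, reduces the problem to $O(h)$ convex chains. This step follows the plan of~\cite{CW,Wang}.

Several other ingredients are borrowed. The conforming subdivision is from~\cite{HS}, and treating a convex arc as one source is from~\cite{HSY,Wang}. Our schedule is in the spirit of Thorup's component hierarchy~\cite{Tho} and of $\Delta$-stepping~\cite{MS}. The analysis of the guesses is a mistake bound of the kind used in online learning~\cite{Lit}.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:few} treats the case of few arcs and Section~\ref{sec:general} the general case. Section~\ref{sec:lower} proves the lower bound for queries.

\section{Preliminaries}\label{sec:pre}

An \emph{arc} is a convex curve, possibly with corners and straight pieces, that is either an axis-parallel segment or strictly monotone in both coordinates. A splinegon edge splits into $O(1)$ arcs. A line is \emph{tangent} to an arc if it supports it. We work on a real RAM with the following \emph{primitives}, as in~\cite{DS,CW}:
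\begin{itemize}
\item intersect an arc with a line;
\item find the tangents to an arc that pass through a given point or have a given slope;
\item find the common tangents of two arcs;
\item find the length of an arc between two of its points.
\end{itemize}
Each takes constant time on a splinegon edge.

A \emph{domain} is a compact set $\F$ that is the closure of its interior and is bounded by arcs meeting only at endpoints. Its \emph{vertices} are these endpoints and some marked interior points, and $s$ is one of them. A domain may also have \emph{links}. A link joins two vertices, has a given positive length, and may be used by paths as a shortcut. The \emph{size} $N$ is the total number of arcs, vertices, and links. We write $d(p)$ for the distance from $s$ to $p$.

A shortest path cannot turn at an interior point of $\F$, except to use a link. Away from the vertices it joins and leaves the boundary tangentially.

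We use two published tools.
\begin{description}
\item[Conforming subdivision~\cite{HS}.] For $N$ points one can compute, in $O(N\log N)$ time and $O(N)$ space, a subdivision $\cS$ of an enclosing square into $O(N)$ axis-parallel squares and square annuli, each with $O(1)$ edges. Each given point is interior to its own square face. For each edge $e$, only $O(1)$ edges are at distance less than $2|e|$ from $e$.
\item[Dynamic convex hull~\cite{OvL}.] The upper and lower hulls of $m$ points can be kept in balanced search trees, in $O(m)$ space and $O(\log^2m)$ time per insertion or deletion.
\end{description}

\section{The case of few arcs}\label{sec:few}

In this section $\F$ is a domain of size $N$ and every primitive costs $O(1)$. No general position assumption is made.

\subsection{Subdividing the domain}

The following is a version of the free-space subdivision of~\cite{HS,HSY,Wang}. We prove the properties that we need.

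\begin{lemma}\label{lem:sub}
In $O(N\log N)$ time and $O(N)$ space, $\F$ can be cut by $O(N)$ axis-parallel segments, called \emph{portals}, into $O(N)$ \emph{cells} with the following properties.
\begin{enumerate}
\item Each cell is bounded by $O(1)$ portals and $O(1)$ pieces of arcs, called \emph{fragments}, and contains at most one marked point.
\item No portal of a cell meets the open bounding box of a fragment of that cell.
\item There is a constant $c$ such that, if a segment crosses portals $e_1,\dots,e_r$ in this order at points $z_1,\dots,z_r$, then $|z_iz_j|\ge2|e_i|$ whenever $|i-j|\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Build $\cS$ for the vertices of $\F$. Its edges cut the interior of $\F$ into pieces. Call the vertices of $\F$ and of $\cS$ \emph{special}, and call a piece special if its closure contains a special point. The portals are the maximal segments of edges of $\cS$ that run through the interior of $\F$ and bound a special piece.

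There are $O(N)$ special pieces, and each is a cell. Each has $O(1)$ special corners, since a face of $\cS$ has $O(1)$ vertices and the arcs at a vertex of $\F$ cut its square into separate sectors. The other cells have no special corners.

Divide directions into eight classes: four axis directions and four open quadrants. Walk around a cell, keeping it on the left. The class is constant along a portal or an arc. At a nonspecial corner a portal meets the interior of an arc, so the walk turns left into a later class. Each boundary component turns by $\pm2\pi$ in total. Hence a cell with $j$ special corners has $O(1+j)$ corners. This proves~1 and bounds the numbers of portals and cells.

For~2, cut the arcs of each cell at the $O(1)$ lines supporting its portals. For~3, note that $e_i,\dots,e_j$ lie on distinct edges of $\cS$, all within distance $|z_iz_j|$ of the edge containing $e_i$.

To construct the portals, trace the special pieces. Each step takes $O(1)$ primitives or one axis-parallel ray shooting, which is a point location in a trapezoidal decomposition of $\F$. A plane sweep then assembles the cells.
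\end{proof}

\subsection{Basic concepts and notation}

The \emph{stations} are the vertices and the endpoints of portals and fragments. A \emph{leg} is a segment whose relative interior lies in the interior of $\F$ and contains no station, and each of whose ends is a station or a point of tangency with a fragment. A shortest path between stations consists of legs, pieces of fragments, and links.

A leg is \emph{short} if it crosses at most $2c+1$ portals, and \emph{long} otherwise. A short leg joins two cells that are $O(1)$ steps apart. So all short legs can be found in $O(N)$ time, and $O(1)$ of them end in the interior of any one fragment. The \emph{local graph} $\Gamma$ has as nodes the stations and the ends of short legs. Its edges are the short legs, the links, and the pieces of fragments between consecutive nodes. It has size $O(N)$.

For each portal $e$, fix an endpoint $p_e$ and put $\tau(e)=d(p_e)$. The \emph{portal graph} $G$ joins portals $e,f$ that bound a common cell. The weight $w(e,f)$ is $|e|+|f|$ plus the distance from $p_e$ to $p_f$ within the closed cell, which takes $O(1)$ primitives to compute. The graph $G$ has bounded degree, and
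\begin{equation}\label{eq:lip}
|\tau(e)-\tau(f)|\le w(e,f).
\end{equation}
If a long leg crosses $e_1,\dots,e_r$, its \emph{core} is the path $e_{c+1},\dots,e_{r-c}$ in $G$. The core has at least one edge. Put $\gamma=4c+2$.

\begin{lemma}\label{lem:core}
Let $uv$ be a long leg with $d(v)=d(u)+|uv|$. Every portal $e$ of its core satisfies $d(u)<\tau(e)<d(v)$. The weight of the core is at most $\gamma\Delta$, where $\Delta=d(v)-\tau(e_{c+1})$.
\end{lemma}
\begin{proof}
Let $z_i$ be the crossing with $e_i$, so $|\tau(e_i)-d(z_i)|\le|e_i|$. For a core portal, Lemma~\ref{lem:sub} gives $2|e_i|\le\min(|z_{i-c}z_i|,|z_iz_{i+c}|)$. This proves the first claim, and also $\Delta\ge\ell/2$ for $\ell=|z_{c+1}v|$. Since $w(e_i,e_{i+1})\le2|e_i|+2|e_{i+1}|+|z_iz_{i+1}|$, the core weighs at most
\[\ell+4\sum_{i=c+1}^{r-c}|e_i|\le\ell+2\sum_{i=c+1}^{r-c}|z_iz_{i+c}|\le(1+2c)\ell\le\gamma\Delta.\qedhere\]
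\end{proof}

\paragraph{The propagation procedure.}
Its input is a union $Q$ of $m$ cells with some \emph{weighted points}: the stations of $Q$, and $O(1)$ further points on each fragment. Every finite weight is the length of some path from $s$ to its point.

For a directed leg $uv$, define $\lambda(uv)$ as follows. If $u$ is a station, it is the weight of $u$. If $u$ is interior to a fragment $A$, consider the weighted points $a$ of $A$ from which $u$ is reached by following $A$ in the direction of the leg, allowing $a=u$. Then $\lambda(uv)$ is the minimum of the weight of $a$ plus the length of $A$ from $a$ to $u$. The leg is \emph{tight} if $\lambda(uv)+|uv|=d(v)$.

An \emph{arrival} is a segment through the interior of $\F$ that ends at a station or tangentially on a fragment. It comes with a \emph{value}, the length of some path from $s$ that ends with this segment.

\begin{lemma}\label{lem:prop}
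In $O(m\log^3m)$ time and $O(m)$ working space one can report $O(m\log m)$ arrivals that include, with value $d(v)$, every tight leg $uv$ running through the interior of $Q$.
\end{lemma}

We prove this in Section~\ref{sec:prop}.

\subsection{The main algorithm}

We run Dijkstra's algorithm on $\Gamma$ from $s$. The priority queue also holds timers, and the \emph{time} is the key being processed. A portal $e$ is \emph{settled} when $p_e$ is. Each fragment stores at most one arrival for each of its two directions.

To \emph{call} a set $X$ of portals is to run the propagation procedure on the cells incident to portals within $c$ edges of $X$ in $G$. There are $O(|X|)$ such cells. The weighted points are the nodes of $\Gamma$ with their current keys, and the ends of the stored arrivals with their values. If $X$ contains the core of a leg, the leg runs through the interior of this region.

A reported arrival is ignored if its value is less than the current time, or if it ends in the interior of a fragment and crosses no portal. Otherwise we use it as follows.
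\begin{itemize}
\item If it ends at a station, it is used to lower the key of that station.
\item If it ends at an interior point $a$ of a fragment $A$, it is continued along $A$ to lower the key of the first node at or after $a$. For that direction, $A$ keeps the arrival that reaches the far end of $A$ with the least value. Ties go to the earliest point $a$.
\end{itemize}
All keys and values are thus lengths of actual paths, and the time never decreases.

\paragraph{The hierarchy.}
We build a forest of connected sets of portals, whose roots are the components of $G$. Let $R$ be a set in the forest with $|R|\ge2$. Let $\mu$ be the least number such that the edges of $G[R]$ of weight at most $\mu$ form a component $K$ with more than $|R|/2$ portals. The children of $R$ are
\begin{itemize}
\item the components of $G[R\setminus K]$, and
\item the components formed within $K$ by the edges of weight less than $\mu$.
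\end{itemize}
They partition $R$ and have size at most $|R|/2$. So the depth is $O(\log N)$, and Kruskal's algorithm builds the forest in $O(N\log^2N)$ time.

\paragraph{The schedule.}
Each such $R$ makes two kinds of calls.
\begin{enumerate}
\item We call $R$ when the first portal of $K$ is settled, and again when the last one is.
\item There is a timer for each length $L=2^i\mu/(2\gamma)<|R|\mu$, where $i=0,1,\dots$. When a portal of $R$ is settled and the timer is idle, the timer starts, and it rings $L$ time units later. We then call the set of portals within distance $2\gamma L$, in $G[R]$, of the portals of $R$ settled during this run. The portal that started the run is included.
\end{enumerate}

\paragraph{Correctness.}
We first show that one stored arrival per direction is enough.

\begin{lemma}\label{lem:store}
Suppose a shortest path reaches an interior point $a$ of a fragment $A$ by a long leg, follows $A$ to an interior point $u$, and leaves by a long leg $uv$. Once the first leg has been reported with value $d(a)$ and not ignored, $uv$ is tight in every later call whose region contains it.
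\end{lemma}
\begin{proof}
Let the stored arrival end at $a'$. It is at least as good as the arrival at $a$. If $a'$ is not beyond $u$, then $\lambda(uv)=d(u)$ and we are done.

Suppose $a'$ is beyond $u$, and let $\ell$ be the length of $A$ from $u$ to $a'$. By the tie rule, the stored value is less than $d(u)+\ell$. The lines of $uv$ and of the stored segment meet at a point $z$ ahead of $u$ and behind $a'$. The segments $uz$ and $za'$ lie in the open bounding box of $A$, and $\ell\le|uz|+|za'|$.

Both $uv$ and the stored segment cross a portal of the cell of $A$, and no such portal meets the box. So both contain $z$. The stored path then reaches $z$ with length less than $d(u)+\ell-|za'|\le d(u)+|uz|=d(z)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:correct}
Every reachable station $p$ is settled at time $d(p)$.
\end{lemma}
\begin{proof}
Assume this for all stations nearer than $p$, and let $\pi$ be any shortest path to $p$. We show by induction along $\pi$ that each node $x$ on $\pi$ has key $d(x)$ by time $d(x)$, and that each long leg $uv$ of $\pi$ is reported with value $d(v)$ before time $d(v)$.

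For nodes, this follows from the relaxation of edges of $\Gamma$ and the handling of arrivals. Consider a long leg $uv$. By induction and Lemma~\ref{lem:store}, it is tight after time $d(u)$. So it suffices to find a call that contains its core at a time in the interval $(d(u),d(v))$. Note that every portal $e$ with $\tau(e)<d(v)$ is settled at time $\tau(e)$, and no portal is settled early.

Let $R$ be the lowest set of the hierarchy containing the core. As the core lies in no child of $R$, it meets $K$ and has an edge of weight at least $\mu$. By Lemma~\ref{lem:core}, $\Delta\ge\mu/\gamma$.

If $\Delta\le|R|\mu$, then $R$ has a timer with $L<\Delta\le2L$. It rings at most $L$ after the first core portal is settled, so at a time in $(d(u),d(v))$. The called set contains the core, whose weight is at most $2\gamma L$.

Suppose $\Delta>|R|\mu$. By~\eqref{eq:lip}, the values of $\tau$ on $K$ span an interval shorter than $|R|\mu$. One of them lies in the longer interval $(d(u),d(v))$. Hence the least or the greatest of them lies there too, and $R$ is called at that time.
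\end{proof}

To recover paths, each key and each stored arrival remembers its last step. Suppose that tracing back from a station reaches the start $u$ of a leg. The proof above applies to every shortest path. So in the final state some node or stored arrival yields $d(u)$, and we continue from it.

\subsection{Time analysis}

Fix a timer of length $L$. By~\eqref{eq:lip} and Lemma~\ref{lem:correct}, a portal $e$ belongs to its call at time $t$ only if $|\tau(e)-t|\le(2\gamma+1)L$. Its rings are at least $L$ apart, so $e$ belongs to $O(1)$ of its calls. A set $R$ has $O(\log|R|)$ timers, so its calls have total size $O(|R|\log|R|)$. Over the whole hierarchy the total is $O(N\log^2N)$.

Each called set is found by a truncated Dijkstra search in $G[R]$, at logarithmic cost per portal. The time is therefore dominated by Lemma~\ref{lem:prop}.

For the space, store the portals in an array in which every $R$ is an interval. A tournament tree over the order of settling lists the portals of $R$ settled during a run, in $O(\log N)$ time each. The sets with size in $[2^j,2^{j+1})$ are disjoint, so there are $O(\sum_j(j+1)N/2^j)=O(N)$ timers. Subject to Lemma~\ref{lem:prop}, we have proved the following.

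\begin{theorem}\label{thm:few}
In a domain of size $N$, the distances from $s$ to all vertices can be computed deterministically in $O(N\log^5N)$ time and $O(N)$ space. A shortest path to any one vertex can be found within the same bounds.
\end{theorem}

\subsection{Proving Lemma~\ref{lem:prop}}\label{sec:prop}

By reflecting and exchanging the axes, it suffices to treat legs directed to the right.

\subsubsection{Pencils and beams}

Extend vertical segments in $Q$ from all weighted points. These points and the ends of the segments are \emph{pins}. A pin other than a station gets the least weight obtainable by following its fragment from a weighted point at or to the left of it, or $\infty$ if there is none.

This cuts $Q$ into $O(m)$ \emph{trapezoids}. Each has a floor, a ceiling, and two vertical sides, which may be single points. A \emph{window} is an open piece of a side, between consecutive pins, that lies in the interior of $Q$. A trapezoid $T$ has the following \emph{pencils} of rightward rays.
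\begin{itemize}
\item For each pin of finite weight on its left side, the rays from that pin into $T$.
\item If the floor is the graph of a concave function and its left end has finite weight, the tangent rays that leave the floor at an interior point. Likewise for a convex ceiling.
\end{itemize}

The \emph{track} of a ray $r$ starts at the pin, or at the left end of the floor or ceiling. It follows that arc to the origin of $r$, and then follows $r$. Let $\val_r(z)$ be the starting weight plus the length of the track up to $z$. Within a pencil the rays are disjoint, origins excluded, and a larger slope gives a higher ray.

A ray is \emph{clear} up to the abscissa $x$ if, from just after its origin up to $x$, it stays in the interior of $Q$ and avoids the pins. Every tight leg is an initial part of a ray that is clear before the end of the leg and has $\val=d$ along it.

The \emph{entries} of $T$ are, from bottom to top, its floor, the pins and windows of its left side, and its ceiling. The \emph{route} of a clear ray lists the trapezoids it visits with the entries it uses. The first entry identifies its pencil and the others are windows.

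Let $x$ be the abscissa of no pin. A \emph{beam at $x$} is the nonempty set of \emph{all} rays that are clear up to $x$ and follow a given route with at least one window. Its slopes form an interval. We store it by its pencil, its current trapezoid, and the two ends of this interval, each open or closed.

\subsubsection{Comparing beams}

For rays of different pencils, write $q\prec r$ if the track of $q$ is below that of $r$ just after the later of the two tracks starts. Within a pencil, let $\prec$ be the order of slopes.

For distinct beams $I,J$, this relation is the same for all $q\in I$ and $r\in J$. Indeed, suppose the later track starts in $T$. The route of the other one determines whether it is then above $T$, below $T$, or in $T$, and in the last case by which entry. So we may write $I\prec J$. This relation need not be transitive.

A clear ray avoids the boundary and all origins. Hence the tracks of $q\prec r$ from different pencils can meet only on their straight parts, where they cross once. They have met by the abscissa $x$ exactly when $q$ is not below $r$ at $x$.

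Say that $r$ \emph{beats} $q$ if they meet at a point $z$ with $\val_r(z)\le\val_q(z)$. Only points up to a stated abscissa are considered. Of two rays that meet, at least one beats the other. In the next lemma the rays may be extended to the right through obstacles.

\begin{lemma}\label{lem:cross}
Let $I\prec J$ be beams.
\begin{enumerate}
\item[(a)] When a ray of $J$ meets a ray of $I$, it has already met all higher rays of $I$. When a ray of $I$ meets a ray of $J$, it has already met all lower rays of $J$.
\item[(b)] Let a ray $r$ of one beam meet rays $q'$ and $q$ of the other, first at $z'$ and then at $z$. Then
\[\val_q(z)-\val_r(z)\le\val_{q'}(z')-\val_r(z').\]
In particular, if $r$ beats $q$ then it beats $q'$, and if $q'$ beats $r$ then so does $q$.
\item[(c)] If $r$ beats $q$ at an interior point $z$ of $\F$, and $r$ lies in $\F$ up to $z$, then no tight leg on $q$ continues past $z$.
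\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the vertical order of the tracks. For (b), the track of $q$ is a shortest $x$-monotone path to $z$ among those that stay on the free side of its source arc, if there is one. Another such path follows $q'$ to $z'$ and then $r$. Hence $\val_q(z)\le\val_{q'}(z')+|z'z|$, while $\val_r(z)=\val_r(z')+|z'z|$. For (c), following $r$ to $z$ and then $q$ would give a shortest path that turns at $z$.
\end{proof}

Two beams at $x$ are \emph{compatible} if each has a ray that no ray of the other beats up to $x$.

\begin{lemma}\label{lem:compat}
Compatibility can be tested in $O(1)$ time. If the beams are not compatible, the test names one of them that carries no tight leg past $x$.
\end{lemma}
\begin{proof}
Let $I\prec J$, and let $Y_I,Y_J$ be the intervals of heights of their rays at $x$. If $Y_I$ lies entirely below $Y_J$, no rays meet and the beams are compatible.

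If $Y_I$ lies entirely above $Y_J$, all pairs of rays meet and the beams are not compatible. Let $q$ be the lowest ray of $I$ and $r$ the highest ray of $J$, taking limits at open ends. These rays lie in $\F$. Lowering $q$ or raising $r$ preserves $q\prec r$, so Lemma~\ref{lem:cross} applies to them. If $r$ beats $q$, it beats every ray of $I$. Otherwise $q$ beats every ray of $J$.

Finally, let $Y=Y_I\cap Y_J$ be nonempty. For $y\in Y$, let $\delta(y)$ be the value of the ray of $I$ at $(x,y)$ minus that of the ray of $J$. The derivative of such a value in $y$ is the sine of the angle of the ray. The ray of $I$ comes from below, so $\delta$ is increasing. By Lemma~\ref{lem:cross}, the ray of $I$ at height $y\in Y$ is beaten exactly when $\delta(y)\ge0$, and then so are all higher rays. Thus all rays of $I$ are beaten exactly when no point of $Y_I$ lies below all of $Y_J$ and $\delta\ge0$ at the lower end of $Y$. The test for $J$ is symmetric.
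\end{proof}

Define a linear order $<$ on the beams at $x$ by reading routes backward. First compare the current trapezoids by height. If they agree, compare the entries. If these are the same window, continue in the previous trapezoid. We cannot evaluate this order directly, but the next lemma suffices.

\begin{lemma}\label{lem:order}
Let $I\ne J$ be beams at $x$. Let $I'\subseteq I$ and $J'\subseteq J$ be compatible beams at some $x'\ge x$, with $I'\prec J'$. Then $I<J$.
\end{lemma}
\begin{proof}
The unbeaten rays $q\in I'$ and $r\in J'$ do not meet. So $q$ is below $r$ at the place where the routes of $I$ and $J$, read backward, first differ.
\end{proof}

To \emph{tidy} a set of $k$ beams at $x$, mergesort it by $\prec$. Whenever the two beams being compared are not compatible, delete the one named by Lemma~\ref{lem:compat} instead. Every completed comparison agrees with $<$, so the result is sorted by $<$. Then scan it with a stack, deleting in the same way, until consecutive beams are compatible. This takes $O(k\log k)$ time and loses no tight leg. Consecutive beams of the result satisfy $\prec$.

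\subsubsection{The recursion}

Cut the plane into vertical slabs, each with exactly one abscissa of pins in its interior and none on its boundary. Build a balanced binary tree over them. A node with slab $[x,x']$ receives a set of beams at $x$ and returns a set of beams at $x'$. It reports the tight legs that end in $(x,x']$. The invariant is that a tight leg passing $x$ lies in a received beam if the trapezoid of its pencil ends before $x$, and likewise for $x'$ and the returned beams.

To \emph{clip} an interval of rays within a trapezoid, keep the rays that stay clear and report those whose first contact with the floor or ceiling is a tangency. The kept rays form an interval. There are $O(1)$ reports, and $O(1)$ primitives suffice.

At any node, a beam whose trapezoid has no side in the slab is simply clipped up to $x'$ and set aside. The other beams are handled as follows.

\paragraph{A leaf.}
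Let $\xi$ be the abscissa of its pins, and consider each trapezoid $T$ with right side at $\xi$. Clip the beams in $T$ and the pencils of $T$ up to, but excluding, $\xi$. Then split them at the pins of the right side, median first, as in monotone matrix searching~\cite{AKMSW}.

To split at a pin $p$, report the rays through $p$ that are arrivals. Let $r$ be a ray through $p$ of least value. Cut its interval into the parts below and above $p$. Consider any other interval with a ray through $p$. By Lemma~\ref{lem:cross}, $r$ beats all its lower rays or all its higher rays, strictly to the left of $\xi$. Delete those rays and keep the other part. Now every interval is on one side of $p$, and we recurse on both sides. Each pin adds at most one interval.

In the end, each interval consists of all rays of its beam or pencil that reach one gap between consecutive pins. If the gap is a window, clip the interval up to $x'$ in the next trapezoid. Otherwise drop it.

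\paragraph{An internal node.}
There are four steps.
\begin{enumerate}
\item Tidy the beams at $x$, obtaining $I_1,\dots,I_k$.
\item Put some of them to \emph{sleep}, as described below. A sleeping beam is replaced at once by a beam at $x'$.
\item Pass the \emph{awake} beams to the left child, and pass its output to the right child.
\item Collect all beams at $x'$ that are subsets of $I_1,\dots,I_k$, including the sleeping ones. Tidy them at $x'$, and call the result the \emph{exit list}. Return it together with the beams set aside and the beams of pencils created in the slab.
\end{enumerate}

\subsubsection{Putting beams to sleep}

The \emph{objects} of a node are the floors and ceilings of the trapezoids with a side in its slab, cut to the slab, together with the pins and the vertical pieces of $\partial Q$ in the slab. The \emph{type} of a ray that is clear through the slab is the set of objects below it.

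For $I\in\{I_1,\dots,I_k\}$ and a set $B$ of objects, let $I[B]$ consist of the rays of $I$ that pass strictly above the objects in $B$ and strictly below the others. The beams at $x'$ contained in $I$ are exactly the nonempty sets $I[B]$. In this subsection all rays are extended to $x'$, and ``beats'' refers to $x'$.

\begin{lemma}\label{lem:confine}
Let $I\prec J$, and suppose that $I[B]$ and $J[B]$ are nonempty and compatible. Then $I[B]$ has a ray beaten by no ray of $J$, and $J[B]$ has a ray beaten by no ray of $I$.
\end{lemma}
\begin{proof}
Let $q\in I[B]$ and $r\in J[B]$ witness compatibility. They do not meet, so $q$ is below $r$. Suppose $q'\in I$ beats $r$. Then $q'$ is not below $r$ at $x'$, so $I$ has a ray $q''$ that meets $r$ exactly at $x'$. Within the slab, $q''$ lies between $q$ and $r$, and hence $q''\in I[B]$. By Lemma~\ref{lem:cross}(b) it beats $r$, a contradiction. The other claim is symmetric.
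\end{proof}

Say that $B$ \emph{certifies} $I_j$ if $I_{j-1}[B]$, $I_j[B]$, and $I_{j+1}[B]$ are nonempty and both consecutive pairs are compatible.

\begin{lemma}\label{lem:sleep}
If $B$ certifies $I_j$, then every tight leg in $I_j$ that passes $x$ also passes $x'$, and lies in $I_j[B]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:confine}, there are rays $q\in I_{j-1}[B]$ and $r\in I_{j+1}[B]$ that no ray of $I_j$ beats. Both are clear up to $x'$. So a tight leg in $I_j$ cannot continue past a meeting with either of them, by Lemma~\ref{lem:cross}(c). It therefore stays between them. No object lies between them, so the leg cannot end in the slab, and it has type $B$.
\end{proof}

A certified beam goes to sleep and is replaced by $I_j[B]$. By Lemma~\ref{lem:sleep}, this preserves the invariant. Note that the guess $B$ affects only the running time.

\paragraph{Guessing the types.}
Choose one representative point on each object. For a point $p$ of the slab, let $\sigma_j(p)$ be the slope of the line through $p$ that passes through the source pin of $I_j$, or supports its source arc from the free side. The sets $\{\sigma_j\le\sigma\}$ are cut out of the slab by half-planes. So the minimum of $\sigma_j$ over a set is found by binary search on its lower hull, and the maximum on its upper hull.

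We let $I_j$ \emph{classify} a point $p$ as follows. If $\sigma_j(p)$ lies below or above the slope interval of $I_j$, then $p$ is \emph{low} or \emph{high}, respectively. Otherwise let $\rho\in I_j$ be the ray through $p$, and let $z$ be its point at $x'$. Then $p$ is low if $z$ is below all rays of $I_{j-1}$, or if a ray of $I_{j-1}$ beats $\rho$ at $z$. Otherwise $p$ is high.

Start with $B=\emptyset$. For $j=2,\dots,k-1$, do the following.
\begin{enumerate}
\item Take the object outside $B$ whose representative minimizes $\sigma_j$. If this point is low, add the object to $B$.
\item Take the object in $B$ whose representative maximizes $\sigma_j$. If this point is high, remove the object from $B$.
\item Put $I_j$ to sleep if the current $B$ certifies it.
\end{enumerate}

\begin{lemma}\label{lem:awake}
Suppose the node has $M$ objects, and $D$ of the beams $I_1,\dots,I_k$ contain no beam of the exit list. Then $O(M+D+1)$ beams stay awake.
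\end{lemma}
\begin{proof}
Consecutive beams of the exit list have rays that do not meet. So the types increase under inclusion along the list, and they change at most $M$ times. By Lemma~\ref{lem:order}, the list also respects the order of $I_1,\dots,I_k$.

Call $I_j$ \emph{good} if $1<j<k$, each of $I_{j-1},I_j,I_{j+1}$ contains a beam of the exit list, and all these exit beams have the same type $B_j$. They are then three consecutive beams of the list, so $B_j$ certifies $I_j$. At most $3M+3D+2$ beams are not good.

We claim that a good $I_j$ classifies a representative $p$ as low exactly when its object is in $B_j$. This is clear if no ray of $I_j$ passes through $p$. Otherwise let $\rho$ and $z$ be as above. By Lemma~\ref{lem:confine}, take $q\in I_{j-1}[B_j]$ unbeaten by $I_j$, and $r\in I_j[B_j]$ unbeaten by $I_{j-1}$.
\begin{itemize}
\item Suppose the object is in $B_j$. Then $p$ is below $q$, so $\rho$ has met $q$, and $q$ beats it. Either $z$ is below all rays of $I_{j-1}$, or one of them meets $\rho$ at $z$. In the second case that ray beats $\rho$, by Lemma~\ref{lem:cross}(b). So $p$ is low.
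\item Suppose the object is not in $B_j$. Then $\rho$ is above $r$, so $z$ is above $q$. A ray of $I_{j-1}$ that beat $\rho$ at $z$ would also beat $r$, by Lemma~\ref{lem:cross}(a,b). So $p$ is high.
\end{itemize}

The representatives of $B_j$ have smaller $\sigma_j$ than all others. Hence, at a good $I_j$, every move brings $B$ closer to $B_j$, and a move is made unless $B=B_j$ already. In particular, a good beam stays awake only if it makes a move.

Let $\Phi$ be the size of the symmetric difference between $B$ and the type of the latest good beam, which is initially taken to be $\emptyset$. Changes of that type raise $\Phi$ by at most $M$ in total. Each beam that is not good raises it by at most $2$. Each good beam that stays awake lowers it. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:impl}
The sleeping step takes $O((k+M)\log^2m)$ time and $O(k+M)$ space.
\end{lemma}
\begin{proof}
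The moves do not depend on the outcome of step~3. We compute them first, with dynamic hulls for the representatives inside and outside $B$.

It remains to compute $I_{j-1}[B]$, $I_j[B]$, and $I_{j+1}[B]$ at each step $j$. For this we need the minimum of each of the three slope functions over the whole objects outside $B$, and the maximum over those in $B$. We describe the minimum.

As in~\cite{EO}, we work offline. The objects are outside $B$ during $O(k+M)$ intervals of steps in total. Store these intervals in a segment tree over the steps, and build the lower hull of the objects at each node.

Regard the endpoints of arcs as separate points. Two arcs with disjoint interiors cannot appear in the pattern $abab$ along a lower hull. So the hull of $i$ objects has $O(i)$ pieces. Two hulls can be merged in linear time by a sweep over slopes, using common tangents, so a hull is built in $O(i\log i)$ time.

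A query makes a binary search in each of $O(\log m)$ hulls and finishes each search with one common tangent. Processing the segment tree one level at a time keeps the space linear.
\end{proof}

\subsubsection{The cost of the recursion}

Give a \emph{token} to each pencil when it is created at a leaf. When an interval is cut in two at a pin, one part keeps the token and the other gets a new one. No other step increases the number of intervals, so there are $O(m)$ tokens in all.

Fix a depth of the recursion tree. The numbers $M$ of its nodes sum to $O(m)$, because a trapezoid has sides in at most two of their slabs. The numbers $D$ also sum to $O(m)$, because each beam counted by $D$ has its token destroyed within that node. By Lemma~\ref{lem:awake}, these nodes leave $O(m)$ beams awake in total.

A child receives at most the awake beams of its parent, plus the tokens created in its left sibling. So the nodes of every depth receive $O(m)$ beams. By Lemma~\ref{lem:impl}, each depth costs $O(m\log^2m)$ time, which also covers tidying and the leaves.

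The total time is $O(m\log^3m)$, and there are $O(m\log m)$ reports. The beams held at any moment have distinct tokens, so the space is $O(m)$. This proves Lemma~\ref{lem:prop}, and with it Theorem~\ref{thm:few}.

\section{The general case}\label{sec:general}

\subsection{The corridor structure}

We now return to $h$ disjoint splinegons with $n$ vertices, placed in a large rectangle. Regard $s$ and the targets as point obstacles, counted in $h$ and $n$. We use the following result of Chen and Wang~\cite[Sections~3 and~4]{CW}. They state it for one target, but the construction does not depend on which point obstacle is the target.

\begin{lemma}[\cite{CW}]\label{lem:corridor}
A bounded degree decomposition of the free space, the curved analogue of a triangulation, can be computed in $O(n+h\log^{1+\epsilon}h)$ time. From it one obtains in $O(n)$ time a subregion of the free space bounded by $O(h)$ convex chains, and $O(h)$ \emph{corridor paths} in the free space with ends on these chains. The chains and paths have $O(n)$ edges in total. The subregion and the corridor paths together contain a shortest path from $s$ to each target.
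\end{lemma}

Make each corridor path a link. Cut the chains into $O(h)$ arcs, each with at most $b=\lceil n/h\rceil$ edges. This gives a domain of size $O(h)$ with the same distances to the targets. Store each arc in an array, with prefix sums of the edge lengths.

\begin{lemma}\label{lem:chain}
Each primitive on these arcs takes $O(\log^2(2b))$ time.
\end{lemma}
\begin{proof}
A primitive on one arc takes $O(1)$ binary searches. For common tangents, let $g_A(\sigma)$ be the intercept of the tangent of slope $\sigma$ to the arc $A$. One binary search evaluates $g_A$ and its derivative, which is minus the abscissa of the point of contact. We seek the zeros of $g_A-g_{A'}$.

If one arc is convex and the other concave, this difference is convex or concave. If they bend the same way, then over their common $x$-range only the outer arc can touch a common tangent, apart from shared endpoints. So the problem reduces to $O(1)$ pairs with disjoint $x$-ranges, for which the difference is monotone. In both cases, binary searches over the slopes at the vertices of the two arcs isolate each zero. One primitive on two edges then finds it.
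\end{proof}

\subsection{Putting the pieces together}

\begin{theorem}\label{thm:main}
Let $h$ pairwise disjoint splinegons with $n$ vertices be given, with a source $s$ and $k\ge1$ targets in the free space. For any constant $\epsilon>0$, the exact distances from $s$ to all targets, and a shortest path to any one of them, can be computed deterministically in
\[O\bigl(n+(h+k)\log^{5+\epsilon}(h+k)\bigr)\]
time. Once a bounded degree decomposition is available, the space is $O(n+k)$.
\end{theorem}
\begin{proof}
Count $s$ and the targets in $h$ and $n$, as above. Lemma~\ref{lem:corridor}, Lemma~\ref{lem:chain}, and Theorem~\ref{thm:few} give time $O(n+h\log^5h\log^2(2b))$. If $b\ge\log^6h$, the second term is $O(hb)=O(n)$. Otherwise it is $O(h\log^5h\,(\log\log h)^2)$. Expanding the arcs and links of a path takes $O(n)$ time.
\end{proof}

\begin{corollary}
For inputs in general position, an exact shortest path can be found in $O(n\log^5n)$ time and with the same primitives in both of the following settings: for a point among $n$ possibly overlapping discs, and for a disc among disjoint polygons with $n$ vertices.
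\end{corollary}
\begin{proof}
In both cases the forbidden positions are bounded by $O(n)$ segments and circular arcs, which can be computed in $O(n\log^2n)$ time~\cite{KLPS}. Apply Theorem~\ref{thm:few}.
\end{proof}

\section{A lower bound for shortest path queries}\label{sec:lower}

We finally show that the query part of the polygonal theorem does not extend to this model. The proof uses general smooth arcs, and says nothing about a fixed family such as circles.

\begin{theorem}\label{thm:lower}
Consider a deterministic data structure for exact distances from $s$. It is given the vertices of a domain, and learns about the arcs only through the primitives. Suppose its preprocessing uses a number of primitives bounded by any function of the size. Then for every $h$ there are a domain of size $O(h)$ and a query that uses at least $h/2$ primitives.
\end{theorem}
\begin{proof}
Take $h$ paths of equal length from $s$ to a point $z$, disjoint except at their ends. Each consists of $O(1)$ segments and a circular arc that rounds its last bend. A zigzag in each path equalizes the lengths. Widen the paths into narrow corridors in which they are taut, with small rooms around $s$ and $z$.

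Path $i$ leaves a smooth wall $C_i$ of positive curvature at an interior point $a_i$, and then goes straight to $z$. Near $z$ we have $d=\min_if_i$, where $f_i$ is the distance through corridor $i$.

An adversary records the finitely many points of the $C_i$ that have occurred as arguments or answers of primitives. It maintains two conditions: $f_1(z)=\dots=f_h(z)$, and no $a_i$ is recorded.

These conditions allow the following perturbation. Choose a stretch of $C_i$ around $a_i$ with no recorded point, and within it a short piece on each side of $a_i$. Lengthen one piece and shorten the other by the same small amount, keeping the curvature positive. The curve is unchanged near $a_i$, and lengths between recorded points are unchanged. If the change is small enough, no earlier line or tangent query acquires a new contact. So all earlier answers stay valid, while $f_i$ changes near $z$ by any sufficiently small amount of either sign.

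Suppose the next primitive would involve some $a_i$. The adversary moves $z$ very slightly, off all $h$ tangent lines, so that every $a_i$ moves. It restores the tie by perturbations that avoid the points involved in this primitive. Then it answers, and both conditions still hold.

After the preprocessing, query $z$. Each primitive involves at most two arcs. If the query uses fewer than $h/2$ primitives, it does not examine some $C_i$. Perturb this arc to decrease $f_i(z)$. Every answer seen by the data structure is unchanged, but $d(z)$ is smaller. So the output is wrong for one of the two domains.
\end{proof}

\end{document}
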